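\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On the odd integers not of the form $2^k+m$]{On the odd integers not of the form $2^k+m$ with $m$ having few prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $\alpha<9/16$ there is $\delta>0$ such that
$$
|\{p\leqslant x:\,\omega(p-2^k)>\alpha\log\log x\text{ whenever }2^k<p\}|
\gg x\exp\big(-(\log x)^{1-\delta}\big),
$$
where $p$ runs over the primes. This gives a negative answer, for odd integers, to Erd\H os's question whether every large integer is of the form $2^k+m$ with $\Omega(m)<\epsilon\log\log m$. We also disprove the version with $\epsilon=1$ when the base is a perfect power, and for the base $2$ under a weak hypothesis on Mersenne numbers.
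\end{abstract}
\maketitle

\section{Introduction}

The study of the differences $n-2^k$ goes back to de Polignac, who believed for a short time that one of them is prime for each odd $n>3$. Romanoff \cite{Romanoff} showed in 1934 that this holds for a positive proportion of the odd integers. In 1950, van der Corput \cite{Corput} and Erd\H os \cite{Erdos50} showed that it also fails for a positive proportion. Erd\H os used a covering system, and his method was developed by Cohen and Selfridge \cite{CS} and by Chen \cite{Chen}. They found arithmetic progressions of odd $n$ for which every $n-2^k$ with $k\geqslant1$ has at least two, respectively three, distinct prime factors. Any fixed number of prime factors would follow from covering systems with distinct and arbitrarily large moduli, but Hough \cite{Hough} proved that such systems do not exist.

Let $\omega(m)$ be the number of distinct prime factors of a nonzero integer $m$, and let $\Omega(m)$ be the number of its prime factors counted with multiplicity. Both have normal order $\log\log m$. Erd\H os raised the following questions (see \cite{EG} and \cite[Problem 205]{Bloom}).
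\begin{itemize}
\item[(A)] Is every large integer $n$ of the form $2^k+m$ with $k\geqslant0$, $m>0$ and $\Omega(m)<\log\log m$?
\item[(B)] Can one even require $\Omega(m)<\epsilon\log\log m$ for any fixed $\epsilon>0$, or replace the right side by a function which grows more slowly?
\end{itemize}
As recorded in \cite{Bloom}, Barreto and Leeham found counterexamples to (A) with the help of AI tools, and Tao and Alexeev made the construction quantitative. Those counterexamples are divisible by a high power of $2$, and for most $k$ it is the repeated factor $2$ that makes $\Omega(n-2^k)$ large. The problem was left open for odd $n$, which is the classical setting. The construction does not apply to $\omega$ either.

For odd $n$, the best result known to us comes from the method of Tao \cite{Tao}, who combined a partial covering with an upper bound sieve. Pan \cite{Pan14} proved that for fixed $K\geqslant2$ and $\epsilon>0$, and for large $x$, there are at least $x^{1-\epsilon}$ integers $n$ of size about $x$ with
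\begin{equation}\label{pan}
\omega(hn+ja^k)\geqslant(\log\log\log x)^{1/3-\epsilon}
\end{equation}
for all $2\leqslant a\leqslant K$, $1\leqslant h,|j|\leqslant K$ and $0\leqslant k\leqslant K\log x$.\footnote{In \cite{Tao} this bound is quoted as $(\log\log x)^{1/3-\epsilon}$. Our bounds exceed that one too.} Here we reach the order of magnitude $\log\log x$.

\begin{Thm}\label{t1}
Let $0<\alpha<9/16$. There is $\delta>0$ such that, for all sufficiently large $x$, at least $x\exp(-(\log x)^{1-\delta})$ primes $p\leqslant x$ satisfy
$$
\omega(p-2^k)>\alpha\log\log x\qquad\text{for every }k\geqslant0\text{ with }2^k<p.
$$
\end{Thm}

So the answer to (B) is negative for odd $n$. It remains negative if $n$ is required to be prime and repeated factors are ignored. We obtain the same order of magnitude in the general setting of \eqref{pan}.

\begin{Thm}\label{t2}
Let $K\geqslant2$ be an integer. There is $\delta>0$ such that, for all sufficiently large $x$, at least $x\exp(-(\log x)^{1-\delta})$ primes $p\in(K,x]$ satisfy
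$$
\omega(hp+ja^k)>\frac{\log\log x}{4K^3}
$$
for all integers $2\leqslant a\leqslant K$, $1\leqslant h,|j|\leqslant K$ and $0\leqslant k\leqslant(\log x)^{1+\delta}$.
\end{Thm}

In particular, in any base there are infinitely many primes $p$ such that every change of a single digit produces an integer with $\gg\log\log p$ distinct prime factors.

To answer (A), one needs a constant larger than $1$. We can achieve this if the base $2$ is replaced by any of $4,8,9,16,25,\ldots$.

\begin{Thm}\label{t3}
Let $a\geqslant4$ be a perfect power. There are infinitely many positive integers $n$ coprime to $a$ such that
$$
\omega(n-a^k)>1.1\log\log n\qquad\text{for every }k\geqslant0\text{ with }a^k<n.
$$
\end{Thm}

For the base $2$ and odd $n$, we do not settle (A) unconditionally. However, a positive answer would have an implausible consequence. Write $\ord_q(a)$ for the multiplicative order of $a$ modulo a prime $q$. Let $\psi_d$ be the largest divisor of $2^d-1$ composed of primes $q$ with $\ord_q(2)=d$. Put $e_d=2$ if $d\equiv4\pmod 8$, and $e_d=1$ otherwise. By Lemma \ref{l1} below, $\Omega(\psi_d)\geqslant e_d$ for $d\geqslant28$. Let
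$$
\cD=\{d\geqslant28:\,\Omega(\psi_d)=e_d\}.
$$

\begin{Thm}\label{t4}
Suppose that
\begin{equation}\label{hyp}
\liminf_{D\to\infty}\frac1{\log D}\sum_{\substack{d\leqslant D\\ d\in\cD}}\frac1d<\frac18.
\end{equation}
Then there are $\alpha>1$ and infinitely many primes $p$ such that $\Omega(p-2^k)>\alpha\log\log p$ for every $k\geqslant0$ with $2^k<p$.
\end{Thm}

The heuristics and computations of Pomerance \cite{Pomerance} suggest that $\cD$ has only $O((\log D)^2)$ elements up to $D$, which is far more than \eqref{hyp} asks for.

Like Tao \cite{Tao}, we cover only a part of the exponents by primes dividing the numbers $a^d-1$, and like Pan \cite{Pan11,Pan14}, we let the modulus grow with $x$. We use all large $d$ up to almost $\sqrt{\log x}$, prime or not, each with a random residue class. Then all but $O((\log x)^{1-c})$ of the exponents, for some $c>0$, are covered $\gg\log\log x$ times. The remaining exponents are so few that each can be given its own primes. A random covering followed by such a final step is familiar from the work on large gaps between primes; see, e.g., \cite{FGKT}.

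Theorems \ref{t1} and \ref{t4} are proved in Section 2, Theorem \ref{t2} in Section 3, and Theorem \ref{t3} in Section 4. Throughout, $p$ and $q$ denote primes and
$$
L=\log\log x.
$$
Implied constants, and the meaning of ``sufficiently large'', may depend on the fixed parameters.

\section{Proofs of Theorems \ref{t1} and \ref{t4}}

The first part of the following lemma is due to Bang \cite{Bang}, and the second to Schinzel \cite{Schinzel} (cf.\ \cite[Section 2]{Pomerance}).

\begin{Lem}\label{l1}
{\rm(i)} For any integers $g\geqslant2$ and $d\geqslant7$, there is a prime $q$ with $\ord_q(g)=d$.

{\rm(ii)} If $d\equiv4\pmod 8$ and $d\geqslant28$, then there are at least two primes $q$ with $\ord_q(2)=d$.
\end{Lem}

We also need a quantitative form of Linnik's theorem (cf.\ \cite[Corollary 18.8]{IK}).

\begin{Lem}\label{l2}
There are absolute constants $C_1,C_2>0$ such that if $W\geqslant2$, $(\beta,W)=1$ and $x\geqslant W^{C_1}$, then
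$$
|\{p\leqslant x:\,p\equiv\beta\ ({\rm mod}\ W)\}|\geqslant\frac{C_2x}{W^2\log x}.
$$
\end{Lem}

The next lemma provides the partial covering. Its moduli need not be pairwise coprime.

\begin{Lem}\label{l3}
Let $B,D\geqslant1$ and $0<\eta<1$, and let $\cI$ be a finite set of integers. Suppose that $0\leqslant w_d\leqslant B$ for $1\leqslant d\leqslant D$, and put $\mu=\sum_{d\leqslant D}w_d/d$. Then there are integers $0\leqslant r_d<d$ such that the function
$$
S(k)=\sum_{\substack{d\leqslant D\\ d\mid k-r_d}}w_d
$$
satisfies
$$
|\{k\in\cI:\,S(k)\leqslant(1-\eta)\mu\}|\leqslant|\cI|\exp\bigg(-\frac{\eta^2\mu}{2B}\bigg).
$$
\end{Lem}

\begin{proof}
Choose the $r_d$ independently and uniformly at random, and put $t=\eta/B$. Since $0\leqslant tw_d\leqslant\eta$, we have
$$
1-e^{-tw_d}\geqslant tw_d-\frac{(tw_d)^2}2\geqslant\Big(1-\frac\eta2\Big)tw_d.
$$
For a fixed $k$, the events $d\mid k-r_d$ are independent and have probabilities $1/d$. Hence
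$$
\mathbb E\,e^{-tS(k)}=\prod_{d\leqslant D}\bigg(1-\frac{1-e^{-tw_d}}d\bigg)\leqslant e^{-(1-\eta/2)t\mu}.
$$
By Markov's inequality, the probability that $S(k)\leqslant(1-\eta)\mu$ is at most
$$
e^{(1-\eta)t\mu}\,e^{-(1-\eta/2)t\mu}=e^{-\eta^2\mu/(2B)}.
$$
Summing over $k\in\cI$, we see that the required bound holds in expectation. So it holds for some choice of the $r_d$.
\end{proof}

All four theorems rest on the following construction.

\begin{Lem}\label{l4}
Let $B\geqslant1$, $0<\alpha<\lambda$ and $0<\theta<1/2$. There is $\delta\in(0,1/2)$, depending only on these parameters, with the following property. Fix an integer $a\geqslant2$, let $x$ be sufficiently large, and put $D=(\log x)^\theta$. Suppose that $Q_d$, $1\leqslant d\leqslant D$, are pairwise coprime positive integers with
$$
Q_d\mid a^d-1,\qquad \Omega(Q_d)\leqslant B,\qquad\sum_{d\leqslant D}\frac{\Omega(Q_d)}d\geqslant\lambda L.
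$$
Let $V\leqslant x$ be a positive integer coprime to every $Q_d$. Then there are integers $W\geqslant2$ and $\beta$ such that:
\begin{itemize}
\item[(i)] $\log W\leqslant(\log x)^{1-\delta}$ and $(W,aV)=1$, and $W$ is squarefree if every $Q_d$ is squarefree;
\item[(ii)] $\beta$ is congruent to a power of $a$ modulo each prime factor of $W$, and in particular $(\beta,W)=1$;
\item[(iii)] $\Omega\big(\gcd(\beta-a^k,W)\big)>\alpha L$ for every integer $0\leqslant k\leqslant(\log x)^{1+\delta}$.
\end{itemize}
\end{Lem}

\begin{proof}
Put
$$
\eta=1-\frac\alpha\lambda,\qquad\delta=\min\bigg\{\frac{\eta^2\lambda}{6B},\ \frac12-\theta\bigg\}.
$$
Let $\cI$ be the set of integers in $[0,(\log x)^{1+\delta}]$, and apply Lemma \ref{l3} with $w_d=\Omega(Q_d)$. Here $\mu\geqslant\lambda L$, so that $(1-\eta)\mu\geqslant\alpha L$ and $\eta^2\mu/(2B)\geqslant3\delta L$. We obtain residues $r_d$ for which the set
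$$
\cE=\{k\in\cI:\,S(k)\leqslant\alpha L\}
$$
satisfies
$$
|\cE|\leqslant2(\log x)^{1+\delta}e^{-3\delta L}=2(\log x)^{1-2\delta}.
$$
Let $W_1=\prod_{d\leqslant D}Q_d$. Since $Q_d<a^d$ and $2\theta\leqslant1-2\delta$, we have
$$
\log W_1\leqslant D^2\log a\ll(\log x)^{1-2\delta}.
$$

Put $R=\lfloor\alpha L\rfloor+1$. For large $x$ we have $R|\cE|\leqslant\log x$. Also $aVW_1\leqslant x^2$, so $aVW_1$ has at most $3\log x$ prime factors. On the other hand, there are more than $4\log x$ primes up to $(\log x)^2$. We may therefore choose pairwise coprime integers $P_k$, $k\in\cE$, each of which is a product of $R$ distinct primes that are at most $(\log x)^2$ and do not divide $aVW_1$. Let $W_2=\prod_{k\in\cE}P_k$. Then
$$
\log W_2\leqslant2LR|\cE|\ll L^2(\log x)^{1-2\delta}.
$$
Thus $W=W_1W_2$ satisfies (i) when $x$ is large.

By the Chinese remainder theorem, there is an integer $\beta$ with
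$$
\beta\equiv a^{r_d}\ ({\rm mod}\ Q_d)\quad\text{for }d\leqslant D,\qquad
\beta\equiv a^k\ ({\rm mod}\ P_k)\quad\text{for }k\in\cE.
$$
This gives (ii). If $k\in\cE$, then $P_k$ divides both $\beta-a^k$ and $W$, and $\Omega(P_k)=R>\alpha L$. Now let $k\in\cI\setminus\cE$. Whenever $d\mid k-r_d$, we have $a^k\equiv a^{r_d}\equiv\beta\pmod{Q_d}$, because $Q_d\mid a^d-1$. As the $Q_d$ are pairwise coprime, the product of these $Q_d$ divides both $\beta-a^k$ and $W$. It has $S(k)>\alpha L$ prime factors, counted with multiplicity. This proves (iii), which also shows that $W\geqslant2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $\alpha<9/16$, we can fix $\theta<1/2$ and $\lambda$ with $\alpha<\lambda<9\theta/8$. Put $Q_d=1$ for $d<28$. For $d\geqslant28$, let $Q_d$ be a product of $e_d$ distinct primes $q$ with $\ord_q(2)=d$; these exist by Lemma \ref{l1}. The $Q_d$ are squarefree and pairwise coprime, and $Q_d\mid2^d-1$. With $D=(\log x)^\theta$ and $x$ large,
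$$
\sum_{d\leqslant D}\frac{\Omega(Q_d)}d
=\sum_{d\leqslant D}\frac1d+\sum_{\substack{d\leqslant D\\ d\equiv4\ ({\rm mod}\ 8)}}\frac1d+O(1)
=\frac{9\theta}8L+O(1)\geqslant\lambda L.
$$
Apply Lemma \ref{l4} with $a=2$, $B=2$ and $V=1$.

Let $p\leqslant x$ be a prime with $p\equiv\beta\pmod W$. If $2^k<p$, then $k<\log x/\log2\leqslant(\log x)^{1+\delta}$. Since $W$ is squarefree,
$$
\omega(p-2^k)\geqslant\omega\big(\gcd(p-2^k,W)\big)=\Omega\big(\gcd(\beta-2^k,W)\big)>\alpha L.
$$
By Lemma \ref{l2}, the number of such primes is at least
\begin{equation}\label{count}
\frac{C_2x}{W^2\log x}\geqslant x\exp\big(-(\log x)^{1-\delta/2}\big)
\end{equation}
for large $x$. This is the assertion, with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By \eqref{hyp}, there are $s<1/8$ and arbitrarily large $D$ such that
$$
\sum_{\substack{d\leqslant D\\ d\in\cD}}\frac1d\leqslant s\log D.
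$$
As $17/8-s>2$, we can fix $\theta<1/2$ and $\alpha,\lambda$ with $1<\alpha<\lambda<(17/8-s)\theta$. For a large $D$ as above, define $x$ by $D=(\log x)^\theta$.

Put $Q_d=1$ for $d<28$, and $Q_d=\psi_d$ for $d\in\cD$. For every other $d$, let $Q_d$ be a divisor of $\psi_d$ with $\Omega(Q_d)=e_d+1$. The $Q_d$ are pairwise coprime, and
$$
\sum_{d\leqslant D}\frac{\Omega(Q_d)}d\geqslant\Big(\frac98+1-s\Big)\log D-O(1)\geqslant\lambda L.
$$
Apply Lemma \ref{l4} with $a=2$, $B=3$ and $V=1$. Every prime $p\leqslant x$ with $p\equiv\beta\pmod W$ then satisfies
$$
\Omega(p-2^k)\geqslant\Omega\big(\gcd(\beta-2^k,W)\big)>\alpha L\geqslant\alpha\log\log p
$$
whenever $2^k<p$. As in \eqref{count}, the number of these primes tends to infinity with $D$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

There are $T=2K^2(K-1)$ triples $\tau=(a,h,j)$ with $2\leqslant a\leqslant K$ and $1\leqslant h,|j|\leqslant K$. Put $\alpha=1/(4K^3)$. Since $\alpha<1/(2T)$, we can fix $\theta<1/2$ and $\lambda$ with $\alpha<\lambda<\theta/T$. Let $\delta$ be given by Lemma \ref{l4} for these parameters and $B=1$. Let $x$ be large and $D=(\log x)^\theta$.

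For $2\leqslant a\leqslant K$ and $K+6<d\leqslant D$, choose by Lemma \ref{l1} a prime $q(a,d)$ modulo which $a$ has order $d$. Then $K<d<q(a,d)<K^d$. Let $\cQ$ be the set of all these primes, so that
$$
\sum_{q\in\cQ}\log q\leqslant KD^2\log K.
$$

The same prime may occur for several bases, so we have to share $\cQ$ out among the triples. Assign each $q\in\cQ$ to one of the $T$ triples, independently and uniformly at random. For $\tau=(a,h,j)$, let $Q_{\tau,d}=q(a,d)$ if $K+6<d\leqslant D$ and $q(a,d)$ is assigned to $\tau$, and let $Q_{\tau,d}=1$ otherwise. For fixed $a$ the primes $q(a,d)$ are distinct. Hence
$$
X_\tau=\sum_{d\leqslant D}\frac{\Omega(Q_{\tau,d})}d
$$
is a sum of independent random variables. Its mean is $\theta L/T+O(1)$, and its variance is at most $\sum_d d^{-2}<2$. By Chebyshev's inequality, the probability that $X_\tau<\lambda L$ is $O(L^{-2})$. So we can fix an assignment with $X_\tau\geqslant\lambda L$ for every $\tau$.

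Now apply Lemma \ref{l4} to the triples one after another, and call the resulting integers $W_\tau$ and $\beta_\tau$. For $\tau=(a,h,j)$ we use the base $a$ and the integers $Q_{\tau,d}$. We take $V$ to be the product of $K!$, the primes of $\cQ$ not assigned to $\tau$, and the moduli $W_{\tau'}$ constructed earlier. This choice is allowed. Indeed,
$$
\log V\leqslant\log K!+KD^2\log K+T(\log x)^{1-\delta}\leqslant\log x.
$$
Moreover, the primes assigned to $\tau$ exceed $K$, and they divide no earlier $W_{\tau'}$ because they divide the value of $V$ used for $\tau'$. So $V$ is coprime to every $Q_{\tau,d}$.

The moduli $W_\tau$ are squarefree, pairwise coprime and coprime to $K!$. Let $W=\prod_\tau W_\tau$, and choose $\beta$ such that
$$
h\beta\equiv-j\beta_\tau\pmod{W_\tau}\qquad\text{for every }\tau=(a,h,j).
$$
Then $(\beta,W)=1$ and $\log W\leqslant T(\log x)^{1-\delta}$. Suppose that $p>K$ and $p\equiv\beta\pmod W$. The integer $hp+ja^k$ is nonzero, since $p\nmid ja^k$, and
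$$
hp+ja^k\equiv-j(\beta_\tau-a^k)\pmod{W_\tau}.
$$
By Lemma \ref{l4}(iii), it is divisible by more than $\alpha L$ distinct primes whenever $0\leqslant k\leqslant(\log x)^{1+\delta}$. By Lemma \ref{l2}, the number of such primes $p\leqslant x$ is at least
$$
\frac{C_2x}{W^2\log x}-K\geqslant x\exp\big(-(\log x)^{1-\delta/2}\big).
$$
Theorem \ref{t2} follows, with $\delta/2$ in place of $\delta$.\qed

\section{Proof of Theorem \ref{t3}}

Here we supplement the covering with an algebraic factorization, which we exploit through Brun's upper bound sieve (cf.\ \cite[Theorem 2.2]{HR}).

\begin{Lem}\label{l5}
Let $\ell\geqslant1$ and $Y\geqslant2$, and let $\cP$ be a set of primes in $(2\ell,Y]$. Suppose that $\rho(p)\leqslant\ell$ residue classes are given modulo each $p\in\cP$. Then the number of integers $1\leqslant u\leqslant Y$ lying in none of these classes is at most
$$
C(\ell)\,Y\prod_{p\in\cP}\bigg(1-\frac{\rho(p)}p\bigg),
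$$
where $C(\ell)$ depends only on $\ell$.
\end{Lem}

Write $a=g^\ell$ with $g\geqslant2$ and $\ell$ prime. For each $e\geqslant7$, choose a prime $q(e)$ modulo which $g$ has order $e$. Put $Q_d=1$ for $d<7$, and for $d\geqslant7$ put
$$
Q_d=\begin{cases}q(\ell d)\,q(d)&\text{if }\ell\nmid d,\\ q(\ell d)&\text{if }\ell\mid d.\end{cases}
$$
No order $e$ is used twice, so the $Q_d$ are squarefree and pairwise coprime. Also $Q_d$ divides $g^{\ell d}-1=a^d-1$. Let $\theta=0.499$ and $D=(\log x)^\theta$. For large $x$,
$$
\sum_{d\leqslant D}\frac{\Omega(Q_d)}d=\Big(2-\frac1\ell\Big)\theta L+O(1)\geqslant0.745L.
$$
Apply Lemma \ref{l4} with $B=2$, $\lambda=0.745$, $\alpha=0.74$ and $V=1$. The modulus $W$ is squarefree and coprime to $a$. By (ii), $\beta$ is an $\ell$-th power modulo each prime factor of $W$. So, putting $U=aW$, we can find $0\leqslant\gamma<U$ with
$$
\gamma^\ell\equiv\beta\pmod W,\qquad\gamma\equiv1\pmod a.
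$$

Let $Y=\lfloor x^{1/\ell}/U\rfloor-1$, so that $\log\log Y=L+O(1)$. For $1\leqslant u\leqslant Y$, put
$$
n_u=(\gamma+Uu)^\ell.
$$
These integers are distinct, coprime to $a$, and at most $x$. By Lemma \ref{l4}(iii),
\begin{equation}\label{cover}
\omega\big(\gcd(n_u-a^k,W)\big)>0.74L\qquad\text{whenever }a^k<x.
\end{equation}

It remains to find enough prime factors outside $W$. Let $\cP$ be the set of primes $p\nmid U$ with $\log x<p\leqslant Y$, and let $\nu_k(u)$ be the number of $p\in\cP$ dividing $n_u-a^k$. For $p\in\cP$, the congruence
$$
(\gamma+Uu)^\ell\equiv(g^k)^\ell\pmod p
$$
has exactly $\rho(p)=\gcd(\ell,p-1)$ solutions $u$ modulo $p$. Thus $\rho(p)=\ell$ if $p\equiv1\pmod\ell$, and $\rho(p)=1$ otherwise. The integer $U$ has at most $\log x$ prime factors, so those exceeding $\log x$ have reciprocal sum at most $1$. Hence Mertens' theorem for arithmetic progressions gives
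\begin{equation}\label{mertens}
\sum_{p\in\cP}\frac{\rho(p)}p=2L-2\log L+O(1).
\end{equation}

Let $t=0.18$. Form a random subset $\cP'$ of $\cP$ by including each prime independently with probability $1-t$. Then $t^{\nu_k(u)}$ is the probability that no prime of $\cP'$ divides $n_u-a^k$. Applying Lemma \ref{l5} to each $\cP'$ and using \eqref{mertens}, we get, uniformly in $k$,
\begin{align*}
\sum_{u=1}^Yt^{\nu_k(u)}
&\leqslant C(\ell)\,Y\;\mathbb E\prod_{p\in\cP'}\bigg(1-\frac{\rho(p)}p\bigg)\\
&=C(\ell)\,Y\prod_{p\in\cP}\bigg(1-\frac{(1-t)\rho(p)}p\bigg)
\ll\frac{YL^2}{(\log x)^{1.64}}.
\end{align*}
Since $0.36\log(1/t)<0.62$, it follows that
$$
|\{1\leqslant u\leqslant Y:\,\nu_k(u)\leqslant0.36L\}|
\leqslant t^{-0.36L}\sum_{u=1}^Yt^{\nu_k(u)}\ll\frac{YL^2}{(\log x)^{1.02}}.
$$
There are $O(\log x)$ exponents $k\geqslant0$ with $a^k<x$. So all but $o(Y)$ values of $u$ satisfy $\nu_k(u)>0.36L$ for every such $k$. No prime of $\cP$ divides $W$, so for these $u$ we conclude from \eqref{cover} that
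$$
\omega(n_u-a^k)>0.74L+0.36L\geqslant1.1\log\log n_u
$$
whenever $a^k<n_u$. Since $Y\to\infty$ as $x\to\infty$, Theorem \ref{t3} follows.\qed

\begin{Rem}
A better constant in Theorem \ref{t1} can be obtained from the prime factors of a single modulus only if one finds more primes modulo which $2$ has small order. Indeed, let $W\leqslant x$ be odd, let $\beta$ be any integer, and put $N=\lfloor\log x/\log2\rfloor$. A prime $q\mid W$ divides $\beta-2^k$ for at most one class of $k$ modulo $\ord_q(2)$, and $\omega(W)\leqslant N$. Therefore
$$
\frac1N\sum_{k=0}^{N-1}\omega\big(\gcd(\beta-2^k,W)\big)\leqslant\sum_{q\mid W}\frac1{\ord_q(2)}+1.
$$
\end{Rem}

\end{document}
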